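\documentclass[11pt]{article}

\usepackage[utf8]{inputenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{conj}[theo]{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cK}{\mathcal{K}}

\title{The perfect 1-factorisation conjecture holds up to a prime gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kotzig conjectured that, for even $n\ge 4$, the edges of $K_n$ can be partitioned into perfect matchings any two of which form a Hamilton cycle. Cheng and Sgueglia recently found a partition in which $n-o(n)$ of the matchings have this property. We improve their bound to $n-n^{0.525}$. More precisely, for every even $n\ge4$ we construct a partition in which $p$ of the matchings pairwise form Hamilton cycles, where $p$ is the largest prime below $n$, and one of these forms a Hamilton cycle with every other matching of the partition. We also show that, when $n-p$ is small, this family cannot be enlarged by exchanging a few of its members.
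\end{abstract}

\section{Introduction}
\label{sec:intro}
A \emph{$1$-factorisation} of a graph is a set of perfect matchings which together use every edge exactly once. Two perfect matchings are a \emph{perfect pair} if their union is a Hamilton cycle. Adapting the terminology of~\cite{GLS}, we call a set of perfect matchings a \emph{Kotzig family} if any two of its members are a perfect pair. The members of such a family are edge-disjoint, so in $K_n$ there are at most $n-1$ of them. The \emph{perfect $1$-factorisation conjecture} of Kotzig~\cite{kotzig} asserts that this bound is attained.

\begin{conj}
\label{conj:kotzig}
If $n\ge4$ is even, then $K_n$ has a Kotzig family of size $n-1$.
\end{conj}

This is known when $n-1$ is prime~\cite{kotzig}, when $n/2$ is prime~\cite{anderson}, and for a finite list of further orders; see Rosa's survey~\cite{rosa}. Several relaxations have been studied. Wagner~\cite{wagner} counted the perfect pairs in the standard $1$-factorisation of $K_n$. Kr\'alovi\v{c} and Kr\'alovi\v{c}~\cite{KK} found a $1$-factorisation in which one matching forms a perfect pair with all the others. Analogues for random graphs appear in~\cite{GLS,GS}.

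The closest earlier work is that of Cheng and Sgueglia~\cite{CS}, who proved that $K_n$ has a $1$-factorisation containing a Kotzig family of size $(1-o(1))n$. They begin with a Kotzig family $\{M_d:d\in\bZ_p\}$, where $p$ is a prime close to $n$. Unless $p=n-1$, this family lies in no $1$-factorisation. They therefore discard $\Theta(\eps n)$ of its members at random and factorise the uncovered edges with the theorem of K\"uhn and Osthus~\cite{KO} on robust expanders. That theorem needs linear degree, and the argument gives no explicit bound on the $o(n)$ term. Our main result saves a power of $n$.

\begin{theo}
\label{theo:main}
For every sufficiently large even $n$, the graph $K_n$ has a $1$-factorisation containing a Kotzig family of size at least $n-n^{0.525}$.
\end{theo}

We deduce it from the following exact statement. It holds for all even $n\ge4$ and shows that nothing has to be lost in passing to a $1$-factorisation. The same $1$-factorisation also has the property considered in~\cite{KK}.

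\begin{theo}
\label{theo:exact}
Let $n\ge4$ be even and let $p$ be an odd prime with $n/2\le p<n$. Then $K_n$ has a $1$-factorisation containing a Kotzig family of size $p$. Moreover, one member of this family forms a perfect pair with each of the other $n-2$ matchings of the $1$-factorisation.
\end{theo}

Thus every upper bound on gaps between primes bounds the number of matchings outside the Kotzig family. The preprint of Li~\cite{li} lowers the exponent in Theorem~\ref{theo:main} to $0.52$. By a theorem of Jia~\cite{jia}, the family has size at least $n-n^{1/20+\eps}$ for almost all even $n$, for each fixed $\eps>0$. On the Riemann hypothesis it has size $n-O(\sqrt n\log n)$ for all even $n$, by a theorem of Cram\'er~\cite{cramer}.

The family in Theorem~\ref{theo:exact} consists of $p-1$ of the matchings $M_d$ and one new matching. We do not prove Conjecture~\ref{conj:kotzig}, and we do not obtain an error term smaller than the prime gap. Our last result shows that, when the gap is small, no local change to the matchings $M_d$ can achieve this. These matchings are defined in~\eqref{eq:Md} below.

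\begin{theo}
\label{theo:limit}
Let $n$ and $p$ be as in Theorem~\ref{theo:exact}, put $r:=n-p$, and let $k\ge0$ be an integer with $r(k+1)(k+2r)\le p$. Then every Kotzig family in $K_n$ which contains all but at most $k$ of the matchings $M_d$, $d\in\bZ_p$, has size at most $p$.
\end{theo}

For instance, let $p$ be the largest prime below $n$. By Jia's theorem, for almost all even $n$ a Kotzig family of size $p+1$ must omit more than $n^{0.47}$ of the matchings $M_d$.

\section{Proof of Theorems~\ref{theo:main} and~\ref{theo:exact}}
\label{sec:construction}
We first explain the idea. The matchings $M_d$ arise from the standard $1$-factorisation of $K_{p+1}$ by adding new vertices in pairs. For each pair, one edge of every matching is cut and its two ends are joined to the two new vertices. The edges cut for a given pair form a cycle of odd length $p$, which cannot be split into two matchings.

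We leave one matching uncut, and extend it by matching the two vertices of each new pair to each other. It still forms a perfect pair with each of the others, and every odd cycle turns into a path between two new vertices. Such a path splits into two matchings, each covering exactly one of its ends. These are then completed to perfect matchings by edges among the vertices which they miss. The procedure is related to the classical prolongation of a Latin square along transversals.

We quote two results. The first is needed only for Theorem~\ref{theo:main}.

\begin{lemma}[Baker, Harman and Pintz~\cite{BHP}]
\label{lemma:prime}
If $x$ is sufficiently large, then there is a prime in $[x-x^{0.525},x]$.
\end{lemma}

The second is needed only for the last sentence of Theorem~\ref{theo:exact}. For the rest of that theorem, any $1$-factorisation of $K_m$ can be used in its place.

\begin{lemma}[Kr\'alovi\v{c} and Kr\'alovi\v{c}~\cite{KK}]
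\label{lemma:KK}
For every even $m\ge4$, the graph $K_m$ has a $1$-factorisation in which some matching forms a perfect pair with each of the others.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{theo:main}, assuming Theorem~\ref{theo:exact}]
By Lemma~\ref{lemma:prime} there is a prime $p$ with $n-n^{0.525}\le p\le n$. As $n$ is large and even, $p$ is odd and $n/2\le p<n$. Now apply Theorem~\ref{theo:exact}.
\end{proof}

For the rest of the paper, fix $n$ and $p$ as in Theorem~\ref{theo:exact} and put
\[
r:=n-p,\qquad s:=\frac{r-1}{2},\qquad q:=\frac{p-1}{2}.
\]
Then $s$ and $q$ are integers with $0\le s\le q$. We take the vertex set of $K_n$ to be $\bZ_p\cup R$, where $R:=\{u_j:-s\le j\le s\}$.

Since $p$ is odd, every edge inside $\bZ_p$ can be written in exactly one way as $\{c-j,c+j\}$ with $c\in\bZ_p$ and $1\le j\le q$. We call $c$ its \emph{centre} and $j$ its \emph{radius}. The edge is \emph{short} if $j\le s$ and \emph{long} otherwise. The matchings of Cheng and Sgueglia are
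\begin{equation}
\label{eq:Md}
M_d:=\bigl\{\{u_j,d+j\}:-s\le j\le s\bigr\}\cup\bigl\{\{d-j,d+j\}:s<j\le q\bigr\}
\end{equation}
for $d\in\bZ_p$. Each is a perfect matching, because $d-q,\dots,d+q$ lists every element of $\bZ_p$ once.

We will repeatedly use that two perfect matchings on at least four vertices are a perfect pair if and only if their union is connected. The next lemma and its double-counting proof are from~\cite{CS}. We include the proof for completeness.

\begin{lemma}[Cheng and Sgueglia~\cite{CS}]
\label{lemma:CS}
If $d,d'\in\bZ_p$ are distinct, then $M_d$ and $M_{d'}$ are a perfect pair.
\end{lemma}

\begin{proof}
Define $f\colon\bZ_p\cup R\to\bZ_p$ by $f(x)=x$ for $x\in\bZ_p$ and $f(u_j)=-j$. Every $e\in M_d$ satisfies $\sum_{v\in e}f(v)=d\,|e\cap\bZ_p|$, and likewise for $d'$.

Let $C$ be the vertex set of a component of $M_d\cup M_{d'}$ and put $m:=|C\cap\bZ_p|$. Every edge of $M_d$ meets $\bZ_p$, so $1\le m\le p$. Both matchings restrict to perfect matchings of $C$, and hence $dm=\sum_{v\in C}f(v)=d'm$ in $\bZ_p$. As $p$ is prime, $m=p$. So every component contains $\bZ_p$, and there is only one.
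\end{proof}

We replace $M_0$ by the perfect matching
\[
M^*:=\bigl\{\{u_0,0\}\bigr\}\cup\bigl\{\{-j,j\}:1\le j\le q\bigr\}\cup Q_0,
\]
where $Q_0:=\{\{u_{-j},u_j\}:1\le j\le s\}$, and we set
\[
\cM:=\{M^*\}\cup\{M_d:d\in\bZ_p\setminus\{0\}\}.
\]

\begin{prop}
\label{prop:family}
The set $\cM$ is a Kotzig family of size $p$.
\end{prop}

\begin{proof}
By Lemma~\ref{lemma:CS} it suffices to consider $M^*$ and $M_d$ with $d\ne0$. For $c\in\bZ_p$, let $G_c$ consist of $\{u_0,c\}$ and all edges with centre $c$. These are the matchings~\eqref{eq:Md} in the case $r=1$. So, by Lemma~\ref{lemma:CS} in that case, $G_0\cup G_d$ is a Hamilton cycle on $\bZ_p\cup\{u_0\}$.

The graph $M^*\cup M_d$ is obtained from this cycle by replacing, for each $1\le j\le s$, the edge $\{d-j,d+j\}$ of $G_d$ with the path
\[
d-j,\quad u_{-j},\quad u_j,\quad d+j.
\]
Hence it is a cycle through all $n$ vertices.
\end{proof}

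It remains to factorise the edges which $\cM$ does not use.

\begin{proof}[Proof of Theorem~\ref{theo:exact}]
If $r=1$, then $\cM$ consists of $n-1$ edge-disjoint perfect matchings and we are done. Assume that $r\ge3$, and let $J:=\{-s,\dots,s\}\setminus\{0\}$.

A long edge with centre $c$ lies in $M_c$ if $c\ne0$, and every edge with centre $0$ lies in $M^*$. An edge $\{u_j,x\}$ with $x\in\bZ_p$ lies in $M_{x-j}$, which belongs to $\cM$ unless $x=j$. Comparing with the definitions, we see that the edges of $K_n$ not used by $\cM$ are precisely
\begin{itemize}
\item[(a)] the short edges with non-zero centre;
\item[(b)] the edges $\{u_j,j\}$ with $j\in J$;
\item[(c)] the edges inside $R$ which are not in $Q_0$.
\end{itemize}

We deal with (a) and (b) first. For $j\in J$, let $P_j$ be the sequence
\[
u_j,\quad j,\quad 3j,\quad 5j,\quad\dots,\quad(2p-1)j,\quad u_{-j}.
\]
Since $2j$ is non-zero in $\bZ_p$, the $p$ inner terms are distinct, so $P_j$ is a path whose set of inner vertices is $\bZ_p$. Its edges inside $\bZ_p$ have radius $|j|$ and centres $2j,4j,\dots,2(p-1)j$. They are therefore all the edges of radius $|j|$ with non-zero centre. As $(2p-1)j=-j$, its first and last edges are $\{u_j,j\}$ and $\{u_{-j},-j\}$. Thus $P_1,\dots,P_s$ partition the edges in (a) and (b). Note also that $P_{-j}$ is $P_j$ traversed backwards.

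For $j\in J$, let $L_j$ consist of the first, third, fifth, \dots\ edges of $P_j$. The path has $p+1$ edges, which is an even number. Consequently $L_j$ is a perfect matching of $\bZ_p\cup\{u_j\}$, and $L_{-j}$ consists of the remaining edges of $P_j$. So the matchings $L_j$, $j\in J$, partition the edges in (a) and (b).

Next we deal with (c). Add an auxiliary vertex $\infty$ to $R$, and take a $1$-factorisation of the complete graph on $R\cup\{\infty\}$ as in Lemma~\ref{lemma:KK}. After relabelling its vertices, we may assume that the distinguished matching is $Q_0\cup\{\{\infty,u_0\}\}$. For $j\in J$, take the matching which contains $\{\infty,u_j\}$, delete this edge, and call the result $Q_j$. Then $Q_j$ is a perfect matching of $R\setminus\{u_j\}$, and the matchings $Q_j$, $j\in J$, partition the edges in (c). Moreover, $Q_0\cup Q_j$ is a Hamilton path on $R$.

It follows that
\[
N_j:=L_j\cup Q_j\qquad(j\in J)
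\]
are perfect matchings of $K_n$ which partition the edges not used by $\cM$. Hence $\cM\cup\{N_j:j\in J\}$ is a $1$-factorisation of $K_n$. By Proposition~\ref{prop:family} it contains a Kotzig family of size $p$.

Finally, we show that $M^*\cup N_j$ is connected for every $j\in J$. By the definition of $M^*$, the vertices $x$ and $-x$ lie in the same component for every $x\in\bZ_p$. The map $x\mapsto-x$ sends the edges of $L_{-j}$ inside $\bZ_p$ to those of $L_j$. So, if $\{x,y\}$ is an edge of $P_j$ inside $\bZ_p$, then $\{x,y\}$ or $\{-x,-y\}$ belongs to $L_j$. In both cases $x$ and $y$ lie in the same component. As $P_j$ passes through all of $\bZ_p$, this set lies in one component. The path $Q_0\cup Q_j$ connects $R$, and the edge $\{u_0,0\}$ joins $R$ to $\bZ_p$. Thus $M^*$ forms a perfect pair with every $N_j$, as well as with every other member of $\cM$.
\end{proof}

For example, when $n=8$ and $p=5$, the path $P_1$ is $u_1,1,3,0,2,4,u_{-1}$. The $1$-factorisation consists of $M_1,\dots,M_4$ and
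\begin{align*}
M^*&=\bigl\{\{u_0,0\},\{1,4\},\{2,3\},\{u_{-1},u_1\}\bigr\},\\
N_1&=\bigl\{\{u_1,1\},\{3,0\},\{2,4\},\{u_{-1},u_0\}\bigr\},\\
N_{-1}&=\bigl\{\{u_{-1},4\},\{2,0\},\{3,1\},\{u_0,u_1\}\bigr\}.
\end{align*}

\section{Proof of Theorem~\ref{theo:limit}}
\label{sec:limit}
A larger Kotzig family would have to use many short edges. On the other hand, two edges of the same radius usually lie on a $4$-cycle with two edges of some $M_d$. The proof compares these two facts.

\begin{proof}[Proof of Theorem~\ref{theo:limit}]
If $r=1$, then $p=n-1$ and there is nothing to prove. So assume that $r\ge3$, which gives $n\ge6$. Let $\cK$ be a Kotzig family as in the statement and put $D:=\{d\in\bZ_p:M_d\notin\cK\}$. The inequality in the hypothesis remains true if $k$ is decreased, so we may assume that $|D|=k$. Suppose that $|\cK|>p$. Then $\cK$ has at least $k+1$ members which are not of the form $M_d$. Call these members \emph{new}.

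We first bound the number of short edges in a new matching $N$. Suppose that $N$ has two edges of the same radius $j\le s$, with centres $c\ne c'$. In $\bZ_p$, put
\[
d:=\frac{c+c'}{2}\qquad\text{and}\qquad h:=\frac{c'-c}{2}\ne0.
\]
The two edges form a $4$-cycle together with
\begin{align*}
\{c-j,c'+j\}&=\{d-(h+j),\,d+(h+j)\},\\
\{c+j,c'-j\}&=\{d-(h-j),\,d+(h-j)\}.
\end{align*}
If $h\notin\{-2s,\dots,2s\}$ modulo $p$, then neither $h+j$ nor $h-j$ lies in $\{-s,\dots,s\}$. The last two edges are then long and have centre $d$, so $N\cup M_d$ contains a $4$-cycle. As $n\ge6$, this forces $d\in D$. Hence, for fixed $c$, there are at most $4s+k$ possibilities for $c'$. Summing over the $s$ possible radii, we find that $N$ has at most $s(4s+k+1)$ short edges.

Now take $k+1$ new matchings and count their edges inside $\bZ_p$. Every perfect matching of $K_n$ has at least $(p-r)/2=q-s$ such edges. The members of $\cK$ are edge-disjoint, so each long edge is used at most once, and a long edge in a new matching has its centre in $D$. There are $k(q-s)$ long edges with centre in $D$. Therefore
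\[
(k+1)(q-s)\le k(q-s)+(k+1)\,s\,(4s+k+1).
\]
Substituting the values of $q$ and $s$ gives
\[
p\le r+(k+1)(r-1)(k+2r-1)<r(k+1)(k+2r),
\]
contrary to the hypothesis.
\end{proof}

\begin{thebibliography}{99}

\bibitem{anderson}
B.~A. Anderson, Finite topologies and Hamiltonian paths, \emph{J. Combin. Theory Ser. B} \textbf{14} (1973), 87--93.

\bibitem{BHP}
R.~C. Baker, G.~Harman and J.~Pintz, The difference between consecutive primes, II, \emph{Proc. London Math. Soc.} \textbf{83} (2001), 532--562.

\bibitem{CS}
Y.~Cheng and A.~Sgueglia, The perfect 1-factorisation conjecture holds asymptotically, arXiv:2607.09459, 2026.

\bibitem{cramer}
H.~Cram\'er, Some theorems concerning prime numbers, \emph{Ark. Mat. Astron. Fys.} \textbf{15} (1920), no.~5.

\bibitem{GLS}
S.~Glock, L.~Lichev and A.~Sgueglia, A hitting-time version of Kotzig's conjecture in random graphs, arXiv:2611.02128, 2026.

\bibitem{GS}
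S.~Glock and A.~Sgueglia, On Kotzig's conjecture in random graphs, arXiv:2510.01949, 2025.

\bibitem{jia}
C.~Jia, Almost all short intervals containing prime numbers, \emph{Acta Arith.} \textbf{76} (1996), 21--84.

\bibitem{kotzig}
A.~Kotzig, Hamilton graphs and Hamilton circuits, in \emph{Theory of Graphs and its Applications (Smolenice, 1963)}, Prague, 1964, 63--82.

\bibitem{KK}
R.~Kr\'alovi\v{c} and R.~Kr\'alovi\v{c}, On semi-perfect 1-factorizations, in \emph{Structural Information and Communication Complexity}, Lecture Notes in Comput. Sci. \textbf{3499}, Springer, 2005, 216--230.

\bibitem{KO}
D.~K\"uhn and D.~Osthus, Hamilton decompositions of regular expanders: a proof of Kelly's conjecture for large tournaments, \emph{Adv. Math.} \textbf{237} (2013), 62--146.

\bibitem{li}
R.~Li, The number of primes in short intervals and numerical calculations for Harman's sieve, arXiv:2308.04458.

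\bibitem{rosa}
A.~Rosa, Perfect 1-factorizations, \emph{Math. Slovaca} \textbf{69} (2019), 479--496.

\bibitem{wagner}
D.~G. Wagner, On the perfect one-factorization conjecture, \emph{Discrete Math.} \textbf{104} (1992), 211--215.

\end{thebibliography}

\end{document}
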